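# Cyclotron resonance in arrays of antidots of arbitrary convex shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the cyclotron-resonance lineshape of an electron gas scattered by impenetrable antidots of arbitrary convex shape. For small antidots, the response of skipping orbits $S_c(\omega)$ is given by the velocity spectrum of the zero-field billiard *inside* the antidot. We find this spectrum explicitly for ellipses and squares. Every noncircular ellipse produces sharp lines at half-integer multiples of the cyclotron frequency $\omega_c$, with a weight that grows as the square root of the deformation. The zero of $S_c(\omega)$ at $\omega_c$, known for discs, disappears for ellipses and squares, and becomes a $\delta$-peak for a generic smooth oval. For large smooth antidots, the spectral weight in the gap below $\omega_c$ is smaller than any power of the cyclotron radius. We also obtain the lineshape in the metallic phase for an arbitrary collision rate.

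## I. Introduction

Antidot (AD) arrays in a two-dimensional electron gas allow one to study quasiclassical transport with scatterers that are made to order. Lithography controls the shape of the ADs as well as their positions, and arrays of triangular and cross-shaped ADs have been measured [1]. Even nominally circular ADs are never exactly round.

In a magnetic field $B$, an electron returns to the same AD many times, so the Boltzmann equation fails even in a dilute array [2]. Bobylev *et al.* [3] solved the resulting non-Markovian problem for isotropic scatterers (see also Refs. [4,5]). Recollisions were later used to describe oscillations of the ac conductivity and photoconductivity [6,7], and microwave absorption by a rotationally invariant impurity [8].

The cyclotron resonance (CR) for hard discs of radius $a$ was calculated by Polyakov, Evers, and Gornyi [9]. When the cyclotron radius $R_c$ is much larger than $a$, they found that the response of skipping orbits $S_c(\omega)$ vanishes linearly at $\omega=\omega_c$ and cubically at the other harmonics, with broad maxima in between. For $R_c\ll a$, they found a low-frequency peak followed by a hard gap. These solutions rely on rotational symmetry, which makes all collisions with a given AD identical. Orbits near noncircular boundaries have been studied in the theory of magnetic billiards [10,11], but to our knowledge their CR lineshape has not been calculated.

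Here we remove the assumption of rotational symmetry. We recover the disc results as special cases and show that for small ADs they change qualitatively with the shape. For example, a 1% difference between the axes of an elliptic AD moves about 6% of the skipping-orbit weight into sharp lines at $\omega=(n+\frac12)\omega_c$, which a disc does not have. This is entirely a memory effect: averaged over orientations, all convex ADs of equal perimeter have the same differential cross-section.

Section II gives an exact expression for $S_c(\omega)$ at any $R_c/a$. Small ADs are treated in Sec. III, with explicit solutions in Sec. IV, and large ADs in Sec. V. Section VI deals with the metallic phase and Sec. VII with the limits of applicability.

## II. Large-$B$ limit: Arbitrary shape

Consider identical convex ADs with a piecewise smooth boundary, perimeter $L\equiv2\pi a$, area $A$, and concentration $n_S$. Electrons move classically with speed $v_F$, do not interact, and are reflected specularly. For $n_S(R_c+a)^2\ll1$, the ADs contribute independently.

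We write the velocity as a complex number $v_Fu$, with $u\propto e^{i\omega_ct}$ in free flight. A collision is specified by the arc length $s$ and by the angle $\eta\in(0,\pi)$ between the outgoing velocity and the counterclockwise tangent. The next collision, $\mathcal M(s,\eta)$, occurs after a time $T(s,\eta)\le T_c\equiv2\pi/\omega_c$. By Liouville's theorem, the map $\mathcal M$ preserves the normalized measure

$$d\mu=\frac{\sin\eta\,d\eta\,ds}{2L}. \tag{1}$$

Averages over $\mu$ are denoted by $\langle\cdots\rangle$.

Let $t'$ be the time since the last collision. The fraction of electrons in the element $d\mu\,dt'$ is $d\mu\,dt'/\tau_0$, where $\tau_0^{-1}=2n_Sv_Fa$. In the normalization of Ref. [9], the Kubo formula for colliding electrons, averaged over polarizations, reads

$$\mathrm{Re}\,\sigma_c(\omega)=\tfrac14e^2\rho_0v_F^2\,(1-p)\,[S_c(\omega)+S_c(-\omega)]. \tag{2}$$

Here $\rho_0$ is the density of states and $p=e^{-T_c/\tau_0}$, so that $1-p\simeq T_c/\tau_0$ in the present limit. The lineshape is

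$$S_c(\omega)=\frac12\int_{-\infty}^{\infty}dt\,e^{-i\omega t}G(t),\qquad G(t)=\Big\langle\int_0^T\frac{dt'}{T_c}\,u(t'+t)\,u^*(t')\Big\rangle . \tag{3}$$

Thus $S_c\,d\omega$ is a positive measure of total weight $\pi\langle T\rangle/T_c$. Series and limits for $S_c$ are understood after integration against a smooth test function, that is, at an arbitrary fixed resolution.

At the $n$th collision, which occurs at time $t_n$ (with $t_0=0$), $u$ jumps by $j_n$. This jump equals $2\sin\eta_n$ times the outward unit normal, and

$$\dot u-i\omega_cu=\sum_nj_n\,\delta(t-t_n). \tag{4}$$

We apply the operation (3) to both sides of Eq. (4). The left side gives $(\omega-\omega_c)^2S_c$. On the right, the interval $0\le t'<T$ contains only the jump $j_0$. Therefore

$$(\omega-\omega_c)^2S_c(\omega)=\frac{\omega_c}{4\pi}\sum_{n=-\infty}^{\infty}\big\langle j_nj_0^*\,e^{-i\omega t_n}\big\rangle . \tag{5}$$

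This holds for any shape and any $R_c/a$. A possible $\delta$-peak at $\omega_c$ is fixed by the total weight.

For a disc, $t_n=nT$ and $j_n=j_0e^{in(\omega_cT-2\eta)}$, and Poisson summation gives the resonant-orbit formula of Ref. [9]. The $n=0$ term of Eq. (5) equals $2\omega_c/3\pi$ for every shape. It is the coefficient of the smooth $\omega^{-2}$ tail found there.

We will also need Eq. (5) in a manifestly positive form. For a smooth filter $\hat g(\omega)$ with $g(t)=\int(d\omega/2\pi)\,\hat g(\omega)e^{-i\omega t}$, Eq. (4) gives

$$\int d\omega\,|\hat g|^2(\omega-\omega_c)^2S_c=\pi\Big\langle\int_0^T\frac{dt'}{T_c}\Big|\sum_nj_n\,g(t_n-t')\Big|^2\Big\rangle . \tag{6}$$

## III. Small antidots

Let $R_c/a\to\infty$ at fixed shape and fixed $\omega/\omega_c$. On the scale of the AD, a cyclotron circle becomes a straight line, and $T\to T_c$.

An electron leaving the boundary point $P_0$ in the direction $u_0$ therefore returns along the same line. It hits the other end $P_1$ of the chord that this line cuts from the AD. After reflection it leaves in the direction $u_1$, which defines the next chord $P_2P_1$. The directions $u_1$ and $u_0$ are mirror images in the tangent at $P_1$, so the broken line $P_2P_1P_0$ is a trajectory of the ordinary billiard inside the AD.

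Hence $\mathcal M\to\mathcal B^{-1}$, where $\mathcal B$ is the zero-field billiard map. This is the weak-field form of the inside–outside duality of magnetic billiards [10,11]. The convergence holds for any finite number of collisions, except on the set of measure zero where a corner or a tangency is met.

Define the correlator of chord directions and its spectral measure $\nu$ by

$$C_n=\langle u_nu_0^*\rangle=\oint dx\,\nu(x)\,e^{inx}. \tag{7}$$

The measure $\nu$ is positive and $2\pi$-periodic, with unit weight per period. Time reversal in the billiard gives $C_n=C_{-n}$. Thus $C_n$ is real, $\nu$ is even, and either $\mathcal B$ or $\mathcal B^{-1}$ may be used to calculate them.

In the limit, $u(t)=u_ne^{i\omega_ct}$ for $nT_c<t<(n+1)T_c$. Since $|u|=1$ and $T\le T_c$, dominated convergence applies to Eq. (3), and the integral over $t'$ gives

$$G(t)\to e^{i\omega_ct}\sum_nC_n\max\{0,\,1-|t/T_c-n|\}. \tag{8}$$

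The right side is continuous in $t$, so the spectral measures converge by Lévy's continuity theorem. Taking the Fourier transform, we obtain

$$\boxed{\,S_c(\omega)=\frac{2\omega_c\sin^2(\pi\omega/\omega_c)}{(\omega-\omega_c)^2}\;\nu\!\left(\frac{2\pi\omega}{\omega_c}\right).} \tag{9}$$

For a disc, $u_n=u_0e^{-2in\eta}$ and $\nu(x)=\frac14|\sin(x/2)|$, which reproduces the $\sin^3$ law of Ref. [9]. The first correlator, $C_1=\langle e^{-2i\eta}\rangle=-1/3$, is the same for all shapes. The shape enters only through repeated collisions.

The main new possibility is that $\nu$ contains a term $W\delta(x-x_0)$, which produces sharp lines in $S_c$. By the spectral theorem, $W$ is the squared norm of the projection of $u_0$ on the functions obeying $\Phi\circ\mathcal B=e^{ix_0}\Phi$. Any such function therefore gives the bound

$$W\ge|\langle u_0\Phi^*\rangle|^2/\langle|\Phi|^2\rangle . \tag{10}$$

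Suppose first that the billiard has a stable orbit of period $N$, meaning one with arbitrarily small invariant neighborhoods. Let its successive directions be $\bar u_0,\dots,\bar u_{N-1}$. A small invariant neighborhood consists of $N$ cyclically permuted pieces of equal measure. Take $\Phi=e^{2\pi iln/N}$ on the $n$th piece and $\Phi=0$ elsewhere. Equation (10) then gives $W>0$ at $x_0=2\pi l/N$ whenever $\sum_n\bar u_ne^{-2\pi iln/N}\ne0$. For $0<l<N$, this yields lines at all frequencies $\omega/\omega_c\equiv l/N \pmod 1$.

Periodic orbits have long been used to interpret resonances in AD lattices [12]. Reference [9] showed that they play no special role for an isolated disc. The argument above shows that this conclusion does not extend to other shapes.

Next, let the boundary be smooth, with a finite, positive radius of curvature $\rho(\psi)$, where $\psi$ is the tangent angle. By Lazutkin's theorem [13], $\mathcal B$ has invariant curves that encircle the phase cylinder and accumulate at $\eta=0$. Along each of them, $\eta\rho^{1/3}$ is constant up to a relative error that vanishes with $\eta$.

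Let $\Phi$ be the indicator function of the invariant strip between such a curve and $\eta=0$. As the strip shrinks, $u_0\to e^{i\psi}$ in it, and the measure (1) becomes proportional to $\rho^{-2/3}ds=\rho^{1/3}d\psi$. It follows from Eq. (10) that $\nu$ has a weight $W_0>0$ at $x=0$ if

$$\oint d\psi\,\rho^{1/3}(\psi)\,e^{i\psi}\neq0 . \tag{11}$$

Closure of the boundary requires only $\oint d\psi\,\rho e^{i\psi}=0$, so condition (11) is generic. For example, for $\rho=a[1+\delta(\cos2\psi+\cos3\psi)]$ the integral is $-\pi a^{1/3}\delta^2/9+O(\delta^3)$. Under this condition, Eq. (9) contains the term $\pi W_0\delta(\omega-\omega_c)$. The skipping orbits then have a peak at the frequency where a disc has a zero.

## IV. Ellipses and squares

Consider an ellipse with semiaxes $a_1>a_2$ along $x$ and $y$, eccentricity $\epsilon$, and foci at $x=\pm c$, where $c=\epsilon a_1$. We describe a chord by its direction $u=ie^{i\chi}$ and by its signed distance $h$ from the center, positive for counterclockwise motion. In these variables $d\mu=d\chi\,dh/2L$.

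The billiard conserves the product of the angular momenta about the two foci, $h^2-c^2\cos^2\chi$. Equivalently, it conserves

$$w^2=h^2+c^2\sin^2\chi,\qquad 0\le w<a_1 . \tag{12}$$

We use the classical parametrization of the level curves by Jacobi functions [14]. Below, $F$, $K$, and $E$ are the usual elliptic integrals, $q$ is the nome for modulus $k$, and

$$k=\frac{\min(w,c)}{\max(w,c)},\qquad \sin\beta=\frac{\max(w,c)}{a_1},\qquad \gamma(w)=\frac{\pi F(\beta,k)}{K(k)} . \tag{13}$$

Each level set has two branches, labeled $\pm$, on which a parameter $\tau$ runs over a period $4K$. We put $\zeta=\pi\tau/2K$.

For $w>c$, we have $h=\pm w\,\mathrm{dn}\,\tau$ and $d\chi\,dh=d\tau\,dw$. The standard Fourier series [15] give

$$u=i(\mathrm{cn}\,\tau+i\,\mathrm{sn}\,\tau)=\frac{2\pi i}{kK}\sum_{m\ \mathrm{odd}}\frac{q^{m/2}}{1-q^{2m}}\,e^{im\zeta}. \tag{14}$$

For $w<c$, we have $h=w\,\mathrm{cn}\,\tau$, $d\chi\,dh=k\,d\tau\,dw$, and

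$$u=\pm i(\mathrm{dn}\,\tau+ik\,\mathrm{sn}\,\tau)=\pm\frac{\pi i}{K}\sum_{m}\frac{q^{m/2}}{1+(-q)^m}\,e^{im\zeta}. \tag{15}$$

Both sums include negative $m$. The map $\mathcal B$ preserves $w$ and the oriented area, so it shifts $\tau$ by a constant on each branch. One collision is enough to find this shift.

For $w>c$ and $h>0$, take a collision at $(a_1,0)$. It sends $\chi=-\chi_0$ to $\chi_0$ at $h=a_1\cos\chi_0$, so that $w^2=a_1^2-a_2^2\sin^2\chi_0$. This implies $\sqrt{1-k^2}\,\tan\chi_0\tan\beta=1$, which is the condition for $F(\chi_0,k)+F(\beta,k)=K$. Hence $\zeta$ advances by $\pi-\gamma$. On the branch $h<0$ the shift is opposite.

For $w<c$, take a collision at $(0,a_2)$ with $h>0$. Here $h=a_2\sin\chi$, so that $\sin\chi=w/a_1$ and $\mathrm{sn}\,\tau=\epsilon$. The reflection $u\to u^*$ changes the sign in Eq. (15) and sends $\tau$ to $-\tau$. Hence the two branches alternate and $\zeta$ advances by $-\gamma$. By central symmetry, the shift is the same on both branches.

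In both regions, the $m$th harmonic thus has the frequency $\pi\pm m\gamma$ modulo $2\pi$. Adding the squared amplitudes for the two branches, we find

$$\nu(x)=\sum_{m=-\infty}^{\infty}\int_0^{a_1}dw\,P_m(w)\,\delta_{2\pi}\big(x-\pi-m\gamma(w)\big), \tag{16}$$

where $\delta_{2\pi}$ is the periodic $\delta$-function and

$$P_m=P_{-m}=\frac{4\pi^2}{LK}\times\begin{cases}\dfrac{k\,q^m}{[1+(-q)^m]^2}, & w<c,\\[3mm] \dfrac{2q^m(1+q^{2m})}{k^2(1-q^{2m})^2}, & w>c,\ m\text{ odd},\\[3mm] 0, & w>c,\ m\text{ even}.\end{cases} \tag{17}$$

Equations (9), (16), and (17) give the full lineshape for any eccentricity. For $\epsilon\to0$, only $P_{\pm1}=1/2a$ survive and $\gamma=2\arcsin(w/a)$, which returns the disc result.

The ratio $F/K$ increases with $\beta$. It decreases with $k$, because the logarithmic $k$-derivative of the integrand $(1-k^2\sin^2\phi)^{-1/2}$ increases with $\phi$. Therefore $\gamma'(w)\neq0$ inside both intervals: $\gamma$ falls from $2\arcsin\epsilon$ to $0$ for $w<c$, and rises from $0$ to $\pi$ for $w>c$. All terms with $m\ne0$ consequently give a continuous spectrum.

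The $m=0$ term is $W\delta_{2\pi}(x-\pi)$. Using $L=4a_1E(\epsilon)$, we obtain the discrete part of the response,

$$S_c^{\rm lines}(\omega)=\frac W\pi\sum_{n=-\infty}^{\infty}\frac{\delta[\omega-(n+\frac12)\omega_c]}{(n-\frac12)^2}, \tag{18}$$

$$W=\frac{\pi^2\epsilon}{4E(\epsilon)}\int_0^1\frac{k\,dk}{K(k)}\simeq0.64\,\frac{\epsilon}{E(\epsilon)} . \tag{19}$$

The integral lies between $1/4$ and $8/3\pi^2\simeq0.27$. The lower bound follows from $\int_0^1kK\,dk=1$ and the Schwarz inequality. The upper bound follows from $KE\ge\pi^2/4$ and $\int_0^1kE\,dk=2/3$.

The lines carry the fraction $W$ of the total weight of $S_c$. The two strongest lie at $\omega_c/2$ and $3\omega_c/2$. They arise because every chord that passes between the foci reverses its vertical direction at each collision, so a finite part of phase space oscillates with period $2T_c$.

For a weak deformation, $W\simeq0.58\,(1-a_2/a_1)^{1/2}$. This nonanalytic dependence cannot be obtained at any finite order of perturbation theory around the disc. Equation (19) gives $W\simeq0.06$ for $a_2/a_1=0.99$ and $W\simeq0.46$ for $a_2/a_1=1/2$.

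The zero at $\omega_c$ is lost as well. For every $\epsilon>0$, the point $w>c$ at which $\gamma=\pi/3$ contributes $2P_3/3\gamma'>0$ to $\nu(0)$ through the terms $m=\pm3$. All other contributions are nonnegative. For small $\epsilon$, this point has $w\simeq a/2$, $q\simeq\epsilon^2/4$, $P_3\simeq q^2/2a$, and $\gamma'\simeq4/(\sqrt3\,a)$. Hence

$$S_c(\omega_c)=\frac{2\pi^2\nu(0)}{\omega_c}\ \ge\ \frac{\pi^2\epsilon^4}{32\sqrt3\,\omega_c}\,[1+o(1)] . \tag{20}$$

For the same reason, $S_c$ vanishes no faster than quadratically at the other harmonics, including $\omega=0$.

The square can be solved by unfolding the trajectory into a straight line on the unit lattice. Let the line make an angle $\phi\in(0,\pi/2)$ with the $x$ axis, and define $r=\cos\phi/(\cos\phi+\sin\phi)$ and $D=r^2+(1-r)^2$. The $n$th chord crosses the antidiagonal of its cell at $x=\xi+nr$, with $\xi$ uniform in $(0,1)$. Therefore

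$$\mathrm{Re}\,u_n=\pm\cos\phi\,(-1)^{\lfloor\xi+nr\rfloor}.$$

We have $\cos^2\phi=r^2/D$, and the distribution of $\phi$ is $\frac12(\cos\phi+\sin\phi)\,d\phi=\frac12D^{-3/2}|dr|$. By symmetry, $\mathrm{Im}\,u_n$ contributes equally to $C_n$. The Fourier series of the square wave then gives

$$\nu(x)=\sum_{m\ \mathrm{odd}}\frac{4}{\pi^2m^2}\int_0^1\frac{r^2\,dr}{D^{5/2}}\,\delta_{2\pi}(x-\pi mr). \tag{21}$$

There are no sharp lines in this case. The dip is again filled: the points $r=2l/m$ give $S_c(\omega_c)\simeq0.68/\omega_c$. As a check, Eq. (21) yields $C_1=\int_0^1dr\,r^2(1-2r)D^{-5/2}=-1/3$.

## V. Large antidots

Now let $\lambda=R_c/a\ll1$, and let the boundary be infinitely differentiable. We call a function *regular* if it is smooth in $s/a$ and $\eta\in[0,\pi]$, with the function and each derivative bounded uniformly as $\lambda\to0$.

The chord between successive collisions at $s$ and $s'$ makes angles $\alpha$ and $\alpha'$ with the boundary. These are smooth functions of $s$ and $s'$ that vanish at $s'=s$, and their difference vanishes there to second order. The cyclotron arc makes equal angles with the chord at its two ends, so

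$$\omega_cT/2=\eta+\alpha=\eta'+\alpha',$$

and the length of the chord is $2R_c\sin(\eta+\alpha)$. At $\lambda=0$, the last condition gives $(s'-s)/R_c=2\sin\eta$. The implicit function theorem then yields

$$\frac{s'-s}{a}=\lambda\sin\eta\,(2+\lambda F_1),\qquad \eta'-\eta=\lambda^2F_2\sin^2\eta,\qquad \omega_cT=2\eta+\lambda F_3\sin\eta, \tag{22}$$

with regular $F_i$. This form of the strong-field map is due to Berglund and Kunz [10].

Consider first $\omega\sim v_F/a$. According to Eq. (22), $\eta$ changes by $O(\lambda)$ over a time of order $a/v_F$. During this time the electron stays within $O(R_c)$ of a point that runs along the boundary with the constant speed $v_F\sin\eta/\eta$. Integration by parts shows that the two velocities agree as $\lambda\to0$ after any smooth filtering on this time scale.

The weight of the orbits in Eq. (3) is $(\eta/\pi)\,d\mu$. Expanding the unit tangent as $e^{i\psi(s)}=\sum_{m\ne0}b_me^{ims/a}$, we obtain the limiting form of the low-frequency peak:

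$$S_c^{\rm low}(\omega)=\sum_{m\neq0}|b_m|^2\int_0^\pi d\eta\,\frac{\sin^3\eta}{2\eta}\;\delta\Big(\omega-m\frac{v_F}{a}\frac{\sin\eta}{\eta}\Big). \tag{23}$$

The $m=1$ integral is the peak found in Ref. [9]. Every other harmonic of the contour adds a copy of it stretched by the factor $m$. Negative $m$ absorb the CR-inactive polarization. Thus the peak is confined to $0\le\omega\le v_F/a$ if and only if the AD is a disc.

Since $\sum|b_m|^2=1$, the total weight of the peak is independent of the shape. The area formula $A=\pi a^2\sum|b_m|^2/m$ gives a second sum rule, $\int d\omega\,S_c^{\rm low}/\omega=A/(4av_F)$.

We now show that the gap survives to all orders in $\lambda$. Fix a closed interval $J$ of values of $\omega/\omega_c$ inside $(0,1)$ or $(-1,0)$. Choose a smooth filter $\hat g$ that equals 1 on $J$ and is supported in a slightly larger interval of the same kind. Regularity now includes smoothness in $\omega/\omega_c$ on this support. Equation (22) and the definition of $j$ imply three facts:

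1. The jump is $j=\eta Q_0$, with $Q_0$ regular.
2. We have $1-e^{-i\omega T}=\eta Z$, with both $Z$ and $1/Z$ regular. Indeed, at $\lambda=0$ the function $Z=(1-e^{-2i\eta\omega/\omega_c})/\eta$ has no zeros for $0\le\eta\le\pi$ and $0<|\omega|<\omega_c$.
3. For regular $f$, the difference $f\circ\mathcal M-f$ is $\lambda\eta$ times a regular function.

Given a regular $Q_l$, put $f_l=Q_l/Z$. Then

$$\eta Q_l=f_l-e^{-i\omega T}f_l\circ\mathcal M+\lambda\eta\,Q_{l+1},$$

where $Q_{l+1}$ is again regular. After $N$ steps of this averaging procedure,

$$j=f-e^{-i\omega T}f\circ\mathcal M+\lambda^N\eta\,Q_N,\qquad f=\sum_{l<N}\lambda^lf_l . \tag{24}$$

Evaluate Eq. (24) at the $n$th collision, multiply by $\hat g(\omega)e^{-i\omega(t_n-t')}/2\pi$, integrate over $\omega$, and sum over $n$. The left side becomes the sum in Eq. (6). The terms containing $f$ telescope, and their end contributions vanish as $|t_n|\to\infty$ because $\hat gf$ is smooth in $\omega$.

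Two integrations by parts in $\omega$ bound the remainder by a constant times

$$\lambda^N\omega_c\sum_n\frac{\eta_n}{1+\omega_c^2(t_n-t')^2}.$$

This sum is uniformly bounded, since $\eta_n\le\omega_c(t_{n+1}-t_n)\le2\pi$. Equation (6) therefore gives

$$\int_{\omega/\omega_c\in J}d\omega\,S_c(\omega)=O(\lambda^{2N})\quad\text{for every }N. \tag{25}$$

For any smooth convex AD, the absorption inside the gap is thus smaller than any power of $R_c/a$. The argument does not show that it is exactly zero, as it is for a disc.

## VI. Moderately strong $B$: Hopping between antidots

At lower fields, electrons move from one AD to another. We take independent random positions and orientations of the ADs and pass to the Grad limit, $a\to0$ and $n_S\to\infty$ at fixed $\tau_0$ and $R_c$. The product $\omega_c\tau_0$ is arbitrary.

We use the kinetic argument of Ref. [3]. It has been made mathematically rigorous for discs [5]; we do not attempt that step for other shapes. The strips of width $\sim a$ swept out along distinct cyclotron circles overlap over a vanishing fraction of their length. A colliding electron therefore meets new ADs as a Poisson process of rate $1/\tau_0$. In between, it recollides with the last AD at intervals $T_c$.

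For noncircular ADs this reasoning needs an extra condition. The circles must indeed be distinct, that is, $u_n\ne u_0$ with probability one for all $n\ge1$. This holds for any analytic boundary of positive curvature, including the ellipse, because $u_n/u_0$ is then a nonconstant analytic function of $(s,\eta)$. It fails for the square, which we exclude here.

Since the orientations are random, the first collision with each new AD has the distribution (1), independently of the past. On average, $n$ collisions with that AD multiply $ue^{-i\omega_ct}$ by $C_n$. Put

$$\Delta=\omega-\omega_c,\qquad y=\tau_0^{-1}+i\Delta,\qquad z=e^{-yT_c}=p\,e^{-2\pi i\omega/\omega_c}.$$

A stretch of trajectory that begins at a new AD and meets no other one contributes to the Laplace transform of the correlator the factor

$$G_1=\int_0^\infty dt\,e^{-yt}\,C_{1+\lfloor t/T_c\rfloor}=\frac{1-\Gamma\tau_0}{y}, \tag{26}$$

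where

$$\Gamma(\omega)\,\tau_0=1-(1-z)\sum_{n\ge0}C_{n+1}z^n=\oint dx\,\nu(x)\,\frac{1-e^{ix}}{1-ze^{ix}} . \tag{27}$$

The initial stretch begins a time $t'\in(0,T_c)$ after a collision, with the probability density $e^{-t'/\tau_0}/[\tau_0(1-p)]$. Its first recollision is due after the time $T_c-t'$, so it contributes

$$G_0=\frac{1-\varkappa}{y}+\varkappa\,G_1,\qquad \varkappa=\overline{e^{-y(T_c-t')}}=\frac{p-z}{i\Delta\tau_0(1-p)} . \tag{28}$$

Summing over the number of new ADs gives $S_c=\mathrm{Re}\,[G_0/(1-G_1/\tau_0)]$, or

$$S_c(\omega)=\mathrm{Re}\,\frac{1-\varkappa\Gamma\tau_0}{i\Delta+\Gamma}=\frac1\Delta\,\mathrm{Re}\left[\frac{1-z}{1-p}\,\frac{\Gamma}{\Delta-i\Gamma}\right]. \tag{29}$$

For $\nu=\frac14|\sin(x/2)|$, this is the known solution for discs [3,4,9]. For other shapes, the billiard spectrum $\nu$ takes the place of the normalized differential cross-section. Equations (16), (27), and (29) solve the problem for ellipses at any $\omega_c\tau_0$.

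To see what hopping does to the lines (18), set $\omega=(n+\frac12)\omega_c+\Omega/\tau_0$ and let $\omega_c\tau_0\to\infty$ at fixed $\Omega$. Then $1+z\simeq(1+i\Omega)T_c/\tau_0$. By dominated convergence, only the $\delta$-function in $\nu$ contributes to $\Gamma T_c$, which tends to $2W/(1+i\Omega)$. Equation (29) becomes

$$S_c\simeq\frac{W\tau_0}{\pi^2(n-\frac12)^2}\,\frac{1}{1+(\Omega-\Omega_n)^2},\qquad \Omega_n=\frac{W}{\pi(n-\frac12)} . \tag{30}$$

Each line turns into a shifted Lorentzian of half-width $1/\tau_0$, with the same area as in Eq. (18). Its height is $2W\omega_c\tau_0/\pi^2$ times the disc response at that frequency.

The shape also affects dc transport. At $\omega=0$ we have $z=p$ and $S_c(0)=\Gamma/(\omega_c^2+\Gamma^2)$. Equation (27) gives $\Gamma\tau_0=4/3$ at $B=0$ for every shape, whereas $\Gamma\tau_0\to1-W_0$ for $\omega_c\tau_0\to\infty$. For ADs obeying Eq. (11), the high-field dc conductivity is therefore below that of discs with the same perimeter.

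## VII. Discussion

The lines (18) are $\delta$-functions only in the limit $a/R_c\to0$. At finite $a/R_c$, each flight is shorter than $T_c$ by approximately the chord length divided by $v_F$. We therefore expect a relative shift and width of order $a/R_c$ at most, and Eq. (9) requires $|\omega|\ll v_F/a$. This fine structure is contained in Eq. (5), but we have not evaluated it.

Two further conditions matter for experiment. By Eq. (30), the lines rise above the continuum when $W\omega_c\tau_0\gtrsim\pi^2/2$. The classical description also needs many quantum states in the region $w<c$, which means $k_Fc\gg1$, with $k_F$ the Fermi wavevector. We have neglected soft walls, background disorder, and electron-electron interactions. The cautions of Ref. [9] about magnetoplasmons in transmission experiments apply here too.

The half-integer lines belong to the linear response, unlike the fractional features of the microwave photoresistance [16]. For aligned ellipses in the large-$B$ limit, they can be identified by their polarization. The $m=0$ term of Eq. (15) is directed along the minor axis, and so are the corresponding jumps in Eq. (4). At the line frequencies we therefore have $\dot u_x=-\omega_cu_y$. The ratio of the line intensities for fields along the major and minor axes is $(\omega_c/\omega)^2$. It equals 4 at $\omega_c/2$ and $4/9$ at $3\omega_c/2$, for any eccentricity.

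To summarize, we have extended the theory of the CR in AD arrays from discs to arbitrary convex shapes. Small ADs measure the spectrum of their own interior billiard. The zero at $\omega_c$ and the absence of fractional lines, both found for discs, are destroyed by an arbitrarily small ellipticity. For large smooth ADs the gap persists to all orders in $R_c/a$, and the low-frequency peak records the Fourier spectrum of the contour.

## References

[1] A. Lorke *et al.*, Physica B **249–251**, 312 (1998); S. de Haan *et al.*, Phys. Rev. B **60**, 8845 (1999).

[2] E. M. Baskin, L. I. Magarill, and M. V. Entin, Sov. Phys. JETP **48**, 365 (1978).

[3] A. V. Bobylev, F. A. Maaø, A. Hansen, and E. H. Hauge, Phys. Rev. Lett. **75**, 197 (1995); J. Stat. Phys. **87**, 1205 (1997).

[4] A. Kuzmany and H. Spohn, Phys. Rev. E **57**, 5544 (1998).

[5] A. Nota, C. Saffirio, and S. Simonella, arXiv:1910.12983.

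[6] I. A. Dmitriev, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. B **70**, 165305 (2004).

[7] Y. M. Beltukov and M. I. Dyakonov, Phys. Rev. Lett. **116**, 176801 (2016).

[8] A. D. Chepelianskii and D. L. Shepelyansky, arXiv:1711.02371.

[9] D. G. Polyakov, F. Evers, and I. V. Gornyi, Phys. Rev. B **65**, 125326 (2002); cond-mat/0108233.

[10] N. Berglund and H. Kunz, J. Stat. Phys. **83**, 81 (1996); see also M. Robnik and M. V. Berry, J. Phys. A **18**, 1361 (1985).

[11] K. Hornberger and U. Smilansky, Phys. Rep. **367**, 249 (2002).

[12] R. Fleischmann, T. Geisel, and R. Ketzmerick, Phys. Rev. Lett. **68**, 1367 (1992); E. Vasiliadou *et al.*, Phys. Rev. B **52**, R8658 (1995).

[13] V. F. Lazutkin, Math. USSR Izv. **7**, 185 (1973).

[14] S.-J. Chang and R. Friedberg, J. Math. Phys. **29**, 1537 (1988); H. Stachel, arXiv:2105.03624.

[15] *NIST Digital Library of Mathematical Functions*, Sec. 22.11.

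[16] I. A. Dmitriev, A. D. Mirlin, and D. G. Polyakov, arXiv:0711.4249.
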